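# A short proof of the Hopf algebraic Abe–Kanno theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a residually finite-dimensional Hopf algebra with an artinian classical quotient ring $Q$. Skryabin proved that the left $H$-module factor coalgebras of $H$ correspond bijectively to the invariant artinian subalgebras of $Q$. We derive this correspondence from one injectivity theorem for equivariant modules, which is proved by comparing composition multiplicities.

## Introduction

A closed subgroup of a connected algebraic group can be recovered from the field of rational functions that are constant on its cosets. Abe and Kanno [1] determined which subfields arise in this way. For a noncommutative Hopf algebra $H$ the role of subgroups is taken by the left $H$-module factor coalgebras, as in Takeuchi's work [11]. The role of rational functions is taken by a ring of fractions. The relevant assumptions on $H$ are:

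- **(A1)** the ideals of finite codimension in $H$ intersect in zero;
- **(A2)** $H$ has an artinian classical quotient ring $Q(H)$.

The finite dual $H^\circ$ then acts on $Q(H)$, and Skryabin [7] established the following result.

**Theorem 0.1.** *Let $H$ be a Hopf algebra over a field satisfying* (A1) *and* (A2). *The left $H$-module factor coalgebras of $H$ are in canonical bijection with the artinian subalgebras of $Q(H)$ that are stable under the left action of $H^\circ$.*

The difficult point is to show that every invariant factor coring of $Q\otimes Q$, where $Q=Q(H)$, has the form $Q\otimes_AQ$. For a skew field $Q$ this comes from Sweedler's predual Jacobson–Bourbaki theorem [10]. See [12] for a related use of corings in Picard–Vessiot theory, and [2] for a version of Sweedler's theorem for simple artinian rings.

The only earlier proof of the general case known to us occupies sections 2–7 of [7]. It uses the projectivity theorem of [5], the quasi-Frobenius theorem of [6], results on dominions and perfect rings, twisting of comodules over corings, and several applications of Perron–Frobenius theory to Grothendieck groups. The proof given here uses none of these. They are replaced by the next theorem, whose terms are explained in section 2.

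**Theorem 0.2.** *Let $D$ be a Hopf algebra with bijective antipode and $R$ a left $D$-module algebra. Let $N$ be a simple equivariant $R$-module that has finite length over $R$. If an equivariant module $M$ embeds $R$-linearly in a finite direct sum of copies of $N$, then $M$ is injective in $\sigma[N]$.*

We apply it twice. With $R$ the opposite of an invariant artinian subalgebra, it shows that this subalgebra is self-injective. With $R$ the algebra of operators on $Q$ dual to a factor coring, it shows that the commutant $A$ of $R$ is artinian, and that the coring is $Q\otimes_AQ$.

Several ingredients are borrowed. The maps that define the correspondence are those of [7], and section 5 is a direct version of the Hopf module argument in [7, section 4]. Twisting of modules comes from [8]. The way we bound an injective hull, and the idea of comparing a hull with its twist, are adapted from [7, Lemma 7.8 and Prop. 7.9]. Maximizing a ratio of multiplicities is modelled on the choice of a maximal rank in [5]. Passing to an algebra of operators is the Jacobson–Bourbaki method. What we add is Theorem 0.2 and the reduction of the whole correspondence to it. The further results of [7], such as freeness of $Q$ over $A$, are not used or reproved.

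## 1. The correspondence and the plan of the proof

We work over a field $k$, and unadorned $\otimes$ and $\operatorname{Hom}$ are taken over $k$. Subalgebras contain $1$, and "artinian" means artinian on both sides. The symbols $\Delta,\varepsilon,S$ denote the structure maps of any Hopf algebra.

Let $H$ satisfy (A1) and (A2), and put $Q=Q(H)$. Apart from textbook facts on modules and Hopf algebras [9, 13], we quote only the two results that set up the statement, as they do in [7].

- A Hopf algebra with a right artinian classical right quotient ring has bijective antipode [4, Th. A].
- If a module algebra over a Hopf algebra has a right artinian classical right quotient ring, then the action extends to that ring and makes it a module algebra [8, Th. 2.2].

Thus $H$ and $H^\circ$ have bijective antipodes, and the action $f\rightharpoonup h=\sum h_{(1)}f(h_{(2)})$ of $H^\circ$ on $H$ extends to $Q$. We let $H^\circ$ act diagonally on $Q\otimes Q$, and call a subspace *invariant* if it is $H^\circ$-stable.

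By (A1), every linear function on a finite-dimensional subspace of $H$ extends to an element of $H^\circ$. Therefore the invariant subspaces of a right $H$-comodule are exactly its subcomodules. This applies to $H$ and to $H\otimes H$.

Give $Q\otimes Q$ the bimodule structure $a(x\otimes y)b=ax\otimes yb$. Its coring structure consists of the bimodule maps
$$\mu(x\otimes y)=xy,\qquad \nu(x\otimes y)=x\otimes1\otimes y .$$
A *coideal* of $Q\otimes Q$ is a subbimodule $\mathcal I$ with $\mu(\mathcal I)=0$ and $\nu(\mathcal I)\subset\mathcal I\otimes Q+Q\otimes\mathcal I$. Define
$$\psi:H\to Q\otimes Q,\quad \psi(x)=\sum x_{(1)}\otimes S(x_{(2)}),$$
$$\delta:Q\to Q\otimes Q,\quad \delta(a)=1\otimes a-a\otimes1.$$
For a subalgebra $A\subset Q$, the subbimodule $\mathcal I_A=Q\,\delta(A)\,Q$ is the kernel of $Q\otimes Q\to Q\otimes_AQ$. It is a coideal, because $\mu\delta=0$ and $\nu\delta(a)=\delta(a)\otimes1+1\otimes\delta(a)$. Since $\delta$ is $H^\circ$-linear, $\mathcal I_A$ is invariant when $A$ is.

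We prove Theorem 0.1 in the refined form of [7, Th. 1.1].

**Theorem 1.1.** *Consider the following sets, ordered by inclusion:*

- *$\mathrm{Lat}_1$, the left ideals of $H$ that are coideals;*
- *$\mathrm{Lat}_2$, the invariant coideals of $Q\otimes Q$;*
- *$\mathrm{Lat}_3$, the invariant artinian subalgebras of $Q$.*

*The map $I\mapsto Q\psi(I)Q$ is an order isomorphism $\mathrm{Lat}_1\to\mathrm{Lat}_2$ with inverse $\mathcal I\mapsto\psi^{-1}(\mathcal I)$. The map $A\mapsto\mathcal I_A$ is an order isomorphism $\mathrm{Lat}_3\to\mathrm{Lat}_2$ with inverse $\mathcal I\mapsto\delta^{-1}(\mathcal I)$.*

The left $H$-module factor coalgebras of $H$ are the quotients $H/I$ with $I\in\mathrm{Lat}_1$, so Theorem 0.1 follows. The subalgebra $A$ corresponds to $H/I$ where
$$I=\Big\{x\in H\ \Big|\ \sum x_{(1)}\otimes_AS(x_{(2)})=0\ \text{ in }Q\otimes_AQ\Big\}.$$

All four maps in Theorem 1.1 preserve inclusions, so we need only show that they give mutually inverse bijections. Section 2 proves Theorem 0.2. Sections 3 and 4 treat $\mathrm{Lat}_3\leftrightarrow\mathrm{Lat}_2$, and section 5 treats $\mathrm{Lat}_1\leftrightarrow\mathrm{Lat}_2$.

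## 2. Twisting and injectivity of equivariant modules

In this section $D$ is any Hopf algebra with bijective antipode and $R$ is a left $D$-module algebra. A left $R$-module $M$ is *equivariant* if it is also a left $D$-module and
$$d(rm)=\sum(d_{(1)}r)(d_{(2)}m),\qquad d\in D,\ r\in R,\ m\in M.$$
It is a *simple equivariant module* if it is nonzero and has no nonzero proper $D$-stable $R$-submodules. Otherwise, submodules, maps and lengths refer to $R$ alone.

A module is *$N$-generated* if it is a sum of homomorphic images of $N$. The category $\sigma[N]$ consists of the submodules of $N$-generated modules. It is closed under submodules, factor modules and direct sums, and it has injective hulls [13, §§15–17]. An injective object of $\sigma[N]$ is a direct summand of an $N$-generated module, so it is $N$-generated. If $N$ has finite length, every simple module in $\sigma[N]$ is isomorphic to a composition factor of $N$.

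Let $B\subset D$ be a subcoalgebra of finite dimension $n$. For an $R$-module $X$ define two twisted $R$-modules:
$$T_BX=\operatorname{Hom}(B,X),\qquad (r\eta)(b)=\sum(b_{(1)}r)\,\eta(b_{(2)}),$$
$$T'_BX=B\otimes X,\qquad r(b\otimes x)=\sum b_{(2)}\otimes\big(S^{-1}(b_{(1)})r\big)x .$$
The functors $T_B$ and $T'_B$ are exact and commute with direct sums.

**Lemma 2.1.**

(i) *$T'_B$ is left adjoint to $T_B$.*

(ii) *If $M$ is equivariant, then $T_BM\cong M^n\cong T'_BM$ as $R$-modules.*

(iii) *If $N$ is equivariant and of finite length, then $T_B$ maps $\sigma[N]$ to itself and preserves injectivity and finite length in this category.*

*Proof.* (i) A $k$-linear map $g:B\otimes X\to Y$ is $R$-linear as a map $T'_BX\to Y$ if and only if
$$\sum g\big(b_{(2)}\otimes(S^{-1}(b_{(1)})r)x\big)=r\,g(b\otimes x)$$
for all $b,r,x$. The associated map $X\to T_BY$ is $R$-linear if and only if
$$g(b\otimes rx)=\sum(b_{(1)}r)\,g(b_{(2)}\otimes x).$$
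The second identity turns the left side of the first into $\sum(b_{(2)}S^{-1}(b_{(1)})r)\,g(b_{(3)}\otimes x)=r\,g(b\otimes x)$. The first turns the right side of the second into $\sum g(b_{(3)}\otimes(S^{-1}(b_{(2)})b_{(1)}r)x)=g(b\otimes rx)$. So the two conditions are equivalent.

(ii) Identify $M^n$ with $\operatorname{Hom}(B,M)$ or with $B\otimes M$, where $R$ acts on $M$ only. By equivariance the maps
$$M^n\to T_BM,\quad \eta\mapsto\Big(b\mapsto\sum b_{(1)}\eta(b_{(2)})\Big),$$
$$T'_BM\to M^n,\quad b\otimes m\mapsto\sum b_{(2)}\otimes b_{(1)}m$$
are $R$-linear. Their inverses are given by the same formulas with $b_{(1)}$ replaced by $S(b_{(1)})$ and by $S^{-1}(b_{(1)})$, respectively.

(iii) By (ii), both functors preserve $\sigma[N]$. On this category $T_B$ has an exact left adjoint, so it preserves injectives. If $X\in\sigma[N]$ is simple, then $T_BX$ is a subquotient of $T_BN\cong N^n$. Exactness now shows that $T_B$ preserves finite length. ∎

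For an equivariant module $N$ and an $R$-linear map $f:N\to X$, define
$$f_B:N\to T_BX,\qquad f_B(x)(b)=f(bx).$$
This map is $R$-linear by equivariance, and $(gf)_B=T_B(g)\circ f_B$ for every $R$-linear $g:X\to Y$.

**Lemma 2.2.** *Let $N$ be a simple equivariant module of finite length. If $f:N\to X$ is nonzero, then $f_B$ is injective for some $B$.*

*Proof.* The coalgebra $D$ is the directed union of its finite-dimensional subcoalgebras. The submodules $\operatorname{Ker}f_B$ therefore form a downward directed family, which has a least member since $N$ has finite length. That member is $\{x\in N\mid f(Dx)=0\}$. It is $D$-stable and differs from $N$, so it is zero. ∎

*Proof of Theorem 0.2.* All injective hulls are taken in $\sigma[N]$.

*Step 1. The hull $E$ of $N$ has finite length.*

Take a composition series $0=N_0\subset\dots\subset N_s=N$, and let $E_i$ be the sum of the modules $f(N_i)$ over all $f:N\to E$. Each $E_i/E_{i-1}$ is semisimple, and $E_s=E$ because $E$ is $N$-generated. Hence there is a surjection $\pi:E\to X$ with $X$ simple.

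Choose $f:N\to E$ with $\pi f\ne0$, and then choose $B$ such that $(\pi f)_B=T_B(\pi)\circ f_B$ is injective. Since $T_BE$ is injective, $f_B$ extends to a map $g:E\to T_BE$. The composite $T_B(\pi)\circ g:E\to T_BX$ is injective on the essential submodule $N$, so it is injective. By Lemma 2.1, $T_BX$ has finite length, and therefore so does $E$.

*Step 2. The module $M$ equals its hull $F$.*

As $M$ embeds in some $N^m$, its hull $F$ embeds in $E^m$ and has finite length. Suppose that $F\neq M$. Since $F$ is $N$-generated, there is a map $f:N\to F$ whose composite with $F\to F/M$ is nonzero. By Lemma 2.2 we can choose $B$ so that the composite
$$N\xrightarrow{\ f_B\ }T_BF\longrightarrow T_B(F/M)$$
is injective. Put $T=T_B$ and $n=\dim B$. Then $TF$ contains $TM\oplus f_B(N)\cong M^n\oplus N$. Since $TF$ is injective, this embedding extends to the essential extension $F^n\oplus N$, and the extension is again an embedding:
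$$F^n\oplus N\hookrightarrow TF.\tag{2.1}$$

Write $[V:Y]$ for the composition multiplicity of a simple module $Y$ in $V$. Choose a composition factor $X$ of $N$ for which the ratio $c=[F:X]/[N:X]$ is largest. Summing over the isomorphism classes of composition factors $Y$ of $N$ and using exactness of $T$, we get
$$[TF:X]=\sum_Y[F:Y]\,[TY:X]\le c\sum_Y[N:Y]\,[TY:X]=c\,[TN:X].$$
As $TN\cong N^n$, the right side equals $cn[N:X]=n[F:X]$. But (2.1) gives $[TF:X]\ge n[F:X]+[N:X]>n[F:X]$. This contradiction proves that $M=F$. ∎

Theorem 0.2 also holds for right modules, since $R^{\mathrm{op}}$ is a module algebra over the Hopf algebra $D^{\mathrm{cop}}$, whose antipode is again bijective.

## 3. Invariant subalgebras of the quotient ring

We return to $H$ and $Q$, and take $D=H^\circ$ from now on. The facts in this section are known from [6, 7]. We prove them directly from Theorem 0.2.

**Lemma 3.1.** *The only nonzero invariant left ideal of $Q$ is $Q$.*

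*Proof.* Let $L$ be such an ideal. Clearing left denominators shows that $L\cap H\ne0$, and $L\cap H$ is a right coideal of $H$. The formula $x=\sum\varepsilon(x_{(1)})x_{(2)}$ shows that $\varepsilon$ cannot vanish on a nonzero right coideal. Take $x\in L\cap H$ with $\varepsilon(x)=1$. Then $1=\sum S^{-1}(x_{(2)})\,x_{(1)}\in L$. ∎

**Proposition 3.2.** *Let $A$ be a right artinian invariant subalgebra of $Q$. Then $A$ is right self-injective and left artinian, and $\delta^{-1}(\mathcal I_A)=A$.*

*Proof.* Let $N$ be a minimal nonzero invariant right ideal of $A$. It is a simple equivariant right $A$-module of finite length. By Lemma 3.1 we have $QN=Q$, so $1=\sum_{i=1}^mq_ix_i$ with $q_i\in Q$ and $x_i\in N$. The map $a\mapsto(x_1a,\dots,x_ma)$ thus embeds the equivariant right module $A$ in $N^m$. In particular, $\sigma[N]$ is the category of all right $A$-modules, and Theorem 0.2 says that $A$ is injective in it.

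Consequently there is a right $A$-linear retraction $p:Q\to A$. For each left ideal $L$ of $A$ we have $p(QL)=L$. So $L\mapsto QL$ preserves strict inclusions, and $A$ is left artinian because $Q$ is.

The map $y\otimes z\mapsto p(y)z$ vanishes on $\mathcal I_A$ and sends $\delta(x)$ to $x-p(x)$. Hence $\delta(x)\in\mathcal I_A$ implies $x\in A$. The converse holds by definition. ∎

**Corollary 3.3.** *The right $Q$-module $Q$ is an injective cogenerator.*

*Proof.* Injectivity is the case $A=Q$ of Proposition 3.2, and the rest is the usual argument for quasi-Frobenius rings. Each indecomposable summand of $Q$ is the injective hull of a simple module, so nonisomorphic summands have nonisomorphic socles. There are as many isomorphism classes of these summands as there are of simple modules. Thus every simple module embeds in $Q$, and an injective module with this property is a cogenerator. ∎

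## 4. Operator algebras and the bijection with subalgebras

Each $\varphi\in\operatorname{End}_kQ$ defines a right $Q$-linear map
$$\hat\varphi:Q\otimes Q\to Q,\qquad \hat\varphi(x\otimes y)=\varphi(x)y,$$
and every right $Q$-linear map $Q\otimes Q\to Q$ has this form. Fix an invariant coideal $\mathcal I$ of $Q\otimes Q$, and put
$$R=\{\varphi\in\operatorname{End}_kQ\mid\hat\varphi(\mathcal I)=0\},\qquad A=\delta^{-1}(\mathcal I).$$
Corollary 3.3, applied to the right module $(Q\otimes Q)/\mathcal I$, gives
$$\mathcal I=\bigcap_{\varphi\in R}\operatorname{Ker}\hat\varphi.\tag{4.1}$$

The algebra $\operatorname{End}_kQ$ is a $D$-module algebra under the adjoint action $(d\varphi)(x)=\sum d_{(1)}\varphi(S(d_{(2)})x)$, and $Q$ is an equivariant module over it.

**Lemma 4.1.** *The space $R$ is a $D$-stable subalgebra of $\operatorname{End}_kQ$, and $Q$ is a simple equivariant $R$-module of finite length. The space $A$ is an invariant subalgebra of $Q$, and the $R$-endomorphisms of $Q$ are exactly the right multiplications by elements of $A$.*

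*Proof.* If $\varphi$ is left multiplication by $q\in Q$, then $\hat\varphi=q\mu$, so $\varphi\in R$. In particular $R$ contains the identity.

For $\varphi,\varphi'\in R$, consider the map
$$\theta:Q\otimes Q\otimes Q\to Q,\qquad x\otimes z\otimes y\mapsto\varphi(\varphi'(x)z)\,y.$$
For $t\in\mathcal I$ we have $\theta(t\otimes y)=\varphi(\hat\varphi'(t))y=0$ and $\theta(x\otimes t)=\hat\varphi(\varphi'(x)t)=0$. Since $\widehat{\varphi\varphi'}=\theta\nu$ and $\mathcal I$ is a coideal, it follows that $\varphi\varphi'\in R$.

The subalgebra $R$ is $D$-stable because $\mathcal I$ is invariant and
$$\widehat{d\varphi}(t)=\sum d_{(1)}\hat\varphi\big(S(d_{(2)})t\big),\qquad t\in Q\otimes Q.$$

As $R$ contains the left multiplications, every $R$-submodule of $Q$ is a left ideal. So $Q$ has finite length over $R$, and it is a simple equivariant module by Lemma 3.1.

For the same reason, every $R$-endomorphism of $Q$ is right multiplication by some $a\in Q$. Now $\hat\varphi(q\,\delta(a))=\varphi(q)a-\varphi(qa)$. By (4.1), right multiplication by $a$ therefore commutes with $R$ if and only if $Q\,\delta(a)\subset\mathcal I$, that is, if and only if $a\in A$. This also shows that $A$ is a subalgebra. It is invariant because $\delta$ is $D$-linear. ∎

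**Proposition 4.2.** *The algebra $A$ is artinian, and $\mathcal I=\mathcal I_A$.*

*Proof.* By Lemma 4.1, Theorem 0.2 applies to the $R$-module $N=Q$. In particular $Q$ is injective in $\sigma[Q]$.

For the first assertion we use a standard annihilator argument for quasi-injective modules (compare [3]). Let $\mathfrak a=a_1A+\dots+a_mA$ be a finitely generated right ideal of $A$, and let $\ell(\mathfrak a)$ be its left annihilator in $Q$. Suppose that $a\in A$ and $\ell(\mathfrak a)a=0$. Then
$$(qa_1,\dots,qa_m)\mapsto qa,\qquad q\in Q,$$
is a well-defined $R$-linear map from a submodule of $Q^m$ to $Q$. It extends to $Q^m$, and by Lemma 4.1 the extension has the form $(q_i)\mapsto\sum q_ic_i$ with $c_i\in A$. Taking $q=1$ gives $a=\sum a_ic_i\in\mathfrak a$.

Thus $\ell$ turns a strict chain of finitely generated right ideals of $A$ into a strict chain of left ideals of $Q$. Such chains have bounded length. It follows that all right ideals of $A$ are finitely generated and that $A$ is right artinian. By Proposition 3.2 it is artinian.

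The inclusion $\mathcal I_A\subset\mathcal I$ holds by the definition of $A$. To prove the opposite inclusion, make $Q\otimes Q$ an equivariant $R$-module by letting $R$ act on the first factor. Since $\hat\varphi\circ(\varphi'\otimes\mathrm{id})=\widehat{\varphi\varphi'}$, formula (4.1) shows that $\mathcal I$ is an $R$-submodule. Let $W$ be a finite-dimensional right coideal of $H$ with basis $w_1,\dots,w_m$. Then
$$K=\mathcal I\cap(Q\otimes W)$$
is an equivariant submodule of $Q\otimes W$, and $Q\otimes W\cong Q^m$ as an $R$-module. By Theorem 0.2, $K$ is a direct summand of $Q\otimes W$.

By Lemma 4.1, an $R$-linear projection onto $K$ is given by a matrix $(a_{ij})$ over $A$. So $K$ is generated as a left $Q$-module by the elements $t_i=\sum_ja_{ij}\otimes w_j$. These lie in $\mathcal I$, hence $\mu(t_i)=0$, and
$$t_i=t_i-1\otimes\mu(t_i)=-\sum_j\delta(a_{ij})\,w_j\in\mathcal I_A .$$
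Therefore $K\subset\mathcal I_A$.

Finally, let $t\in\mathcal I$. There is a nonzerodivisor $s\in H$ with $ts\in Q\otimes H$, and then $ts\in Q\otimes W$ for some $W$ as above. So $ts\in\mathcal I_A$, and $t\in\mathcal I_A$. ∎

Lemma 4.1 and Propositions 3.2 and 4.2 show that $A\mapsto\mathcal I_A$ and $\mathcal I\mapsto\delta^{-1}(\mathcal I)$ are mutually inverse bijections between $\mathrm{Lat}_3$ and $\mathrm{Lat}_2$.

## 5. Hopf modules and the bijection with factor coalgebras

The linear endomorphisms
$$\alpha:x\otimes h\mapsto\psi(x)h\qquad\text{and}\qquad\beta:h\otimes x\mapsto h\psi(x)$$
of $H\otimes H$ are bijective. Their inverses are given by
$$\alpha^{-1}(a\otimes b)=\sum a_{(1)}\otimes a_{(2)}b,\qquad \beta^{-1}(a\otimes S(b))=\sum aS(b_{(1)})\otimes b_{(2)}.$$
Thus $\psi$ takes a basis of $H$ to a basis of $H\otimes H$, both as a right and as a left $H$-module. The antipode axioms also give, for $h,x\in H$,
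$$h\psi(x)=\sum\psi(h_{(1)}x)\,h_{(2)},\qquad \psi(x)h=\sum h_{(2)}\,\psi(S^{-1}(h_{(1)})x).\tag{5.1}$$

**Lemma 5.1.** *The maps $I\mapsto Q\psi(I)Q$ and $\mathcal I\mapsto\psi^{-1}(\mathcal I)$ are mutually inverse bijections between the left ideals of $H$ and the invariant subbimodules of $Q\otimes Q$. If $I$ corresponds to $\mathcal I$, then*
$$\mathcal I\cap(H\otimes H)=\psi(I)H.\tag{5.2}$$

*Proof.* Let $I$ be a left ideal and $\mathcal I=Q\psi(I)Q$. The coaction on $H\otimes H$ sends $\psi(x)$ to
$$\sum x_{(1)}\otimes S(x_{(4)})\otimes x_{(2)}S(x_{(3)})=\psi(x)\otimes1,$$
so $\mathcal I$ is invariant.

By (5.1) we have $\psi(I)H=H\psi(I)$. Denote this $H$-subbimodule by $P$. The quotient $(H\otimes H)/P$ is free over $H$ on each side, by bijectivity of $\alpha$ and $\beta$. For every $t\in\mathcal I$ there are nonzerodivisors $s,s'\in H$ with $sts'\in P$. If $t\in H\otimes H$, freeness of the quotient forces $t\in P$. This proves (5.2), and bijectivity of $\alpha$ then gives $\psi^{-1}(\mathcal I)=I$.

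Conversely, let $\mathcal I$ be an invariant subbimodule and $I=\psi^{-1}(\mathcal I)$. This is a left ideal since $\psi(hx)=\sum h_{(1)}\psi(x)S(h_{(2)})$. The space $\mathcal I\cap(H\otimes H)$ is a subcomodule and a right $H$-submodule of $H\otimes H$. For $t$ in this space we therefore have
$$(\psi\otimes\mathrm{id})\,\alpha^{-1}(t)=\sum t_{(0)}S(t_{(1)})\otimes t_{(2)}\in\mathcal I\otimes H.$$
The equality holds because, on $a\otimes b$, both sides are $\sum\psi(a_{(1)})\otimes a_{(2)}b$. Hence $\alpha^{-1}(t)\in I\otimes H$, that is, $t\in\psi(I)H$. Clearing denominators on both sides shows that $\mathcal I$ is generated as a $Q$-bimodule by $\mathcal I\cap(H\otimes H)$. So $\mathcal I=Q\psi(I)Q$. ∎

**Lemma 5.2.** *Under this bijection, $I$ is a coideal of $H$ if and only if $\mathcal I$ is a coideal of $Q\otimes Q$.*

*Proof.* Identify $Q\otimes Q\otimes Q$ with $(Q\otimes Q)\otimes_Q(Q\otimes Q)$. Then
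$$\mu\psi(x)=\varepsilon(x)1,\qquad \nu\psi(x)=\sum\psi(x_{(1)})\otimes_Q\psi(x_{(2)}).$$
Since $\mu$ and $\nu$ are bimodule maps, $\mathcal I$ is a coideal whenever $I$ is.

Suppose that $\mathcal I$ is a coideal, and let $R$ be its operator algebra from section 4. The first formula above gives $\varepsilon(I)=0$. Consider the right $Q$-linear map
$$(H/I)\otimes Q\to(Q\otimes Q)/\mathcal I,\qquad (x+I)\otimes q\mapsto\psi(x)q+\mathcal I.$$
It is injective on $(H/I)\otimes H$ by (5.2) and bijectivity of $\alpha$. Clearing right denominators shows that it is injective.

Let $f\in H^*$ vanish on $I$. Since $Q$ is right self-injective, the map $(x+I)\otimes q\mapsto f(x)q$ extends to $(Q\otimes Q)/\mathcal I$. In other words, there is $\varphi_f\in R$ with $\hat\varphi_f(\psi(x))=f(x)$ for all $x\in H$. As $x\otimes1=\sum\psi(x_{(1)})x_{(2)}$, we obtain
$$\varphi_f(x)=\sum f(x_{(1)})\,x_{(2)},\qquad x\in H.$$
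If $g\in H^*$ also vanishes on $I$, then $\varphi_g\varphi_f\in R$ by Lemma 4.1. For $x\in I$ this yields
$$0=\widehat{\varphi_g\varphi_f}(\psi(x))=\sum f(x_{(1)})\,g(x_{(2)})\,x_{(3)}S(x_{(4)})=\sum f(x_{(1)})\,g(x_{(2)}).$$
Since $f$ and $g$ are arbitrary elements of $(H/I)^*$, we conclude that $\Delta(I)\subset I\otimes H+H\otimes I$. ∎

Lemmas 5.1 and 5.2 give the bijection between $\mathrm{Lat}_1$ and $\mathrm{Lat}_2$. Together with section 4, this completes the proof of Theorems 1.1 and 0.1.
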